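\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{problem}[definition]{Problem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newtheorem{remark}[definition]{Remark}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\done}[1]{\hfill$\square_{\ref{#1}}$\par\medskip}

\begin{document}
\title{A short proof of the Grossberg--Shelah bounds\\ for the infinitary order property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grossberg and Shelah proved that the Hanf number of the infinitary order property satisfies
$\beth_{\lambda^+}\le\mu^*(\lambda,\kappa)\le\mu_1(\lambda,\kappa)$ for all infinite $\kappa\le\lambda$. We give a simpler proof.
\begin{itemize}
\item For the upper bound we forget the given formula and keep only the fact that pairs $ab$ and $ba$ are not back-and-forth equivalent. No coding of syntax and no model of set theory is needed.
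\item For the lower bound we use a single first-order sentence, ``every element has at most one parent''. The long orders are chains of sets under inclusion.
\end{itemize}
We also give a direct proof of their lower bound in terms of the Galvin--Hajnal rank.
\end{abstract}

\section{Introduction}

Fix infinite cardinals $\kappa\le\lambda$, a vocabulary $L$ with $|L|\le\kappa$, and a sentence $\psi\in L_{\kappa^+,\omega}$. Without compactness, a formula may order long sequences in models of $\psi$ and yet fail to order arbitrarily long ones.

\begin{problem}
How long must a sequence ordered by an $L_{\lambda^+,\omega}$-formula be, to guarantee that some $L_{\kappa^+,\omega}$-formula orders sequences of every length?
\end{problem}

\begin{definition}{\rm (\cite[1.6, 1.8]{GrSh259})}
\begin{enumerate}
\item $\psi$ has the \underline{$(\phi,\mu)$-order property} if some $M\models\psi$ contains finite tuples $a_i$ $(i<\mu)$ of one length such that $M\models\phi[a_i;a_j]\iff i<j$. It has the \underline{$(\phi,\infty)$-order property} if this holds for all $\mu$.
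\item $\mu^*_\psi(\lambda,\kappa)$ is the least $\mu$ such that, if $\psi$ has the $(\phi,\mu)$-order property for some $\phi\in L_{\lambda^+,\omega}$, then it has the $(\phi',\infty)$-order property for some $\phi'\in L_{\kappa^+,\omega}$.
\item $\mu^*(\lambda,\kappa)$ is the supremum of $\mu^*_\psi(\lambda,\kappa)$ over all $L$ and $\psi$ as above.
\end{enumerate}
\end{definition}

The subject starts with Shelah \cite{Sh16}, who showed that an order of length $\beth_{(2^\lambda)^+}$ can be stretched to every length. To get better bounds for $\kappa<\lambda$, Grossberg and Shelah \cite{GrSh222} introduced and estimated an omitting-types number $\mu_1(\lambda,\kappa)$ (Definition \ref{mu1} below). The main result of their sequel \cite[Theorem 2.8]{GrSh259} is
\[ \beth_{\lambda^+}\le\mu^*(\lambda,\kappa)\le\mu_1(\lambda,\kappa). \]
Leung \cite{Le} has since obtained lower bounds for the related order property of abstract elementary classes. For the displayed theorem we know of no earlier proof other than the original. We reprove it as Theorem \ref{main}, with the following changes.

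The upper bound is proved in \cite{GrSh259} by coding $\phi$ in a model of set theory, passing to another such model, and collapsing the code to a new formula. We use nothing about $\phi$ except its quantifier rank, and we write $\phi'$ down explicitly. We keep from \cite{GrSh259} the idea of storing a rank in a well-ordered predicate. The back-and-forth relations we use are Karp's \cite{Ka}, and indexing them by an ordered predicate is a device of Lindstr\"om \cite{Li}. Order properties that compare the types of $ab$ and $ba$ appear in \cite{Sh394}.

The lower bound in \cite{GrSh259} rests on a study of depth, simplicity and equivalence of well-founded trees, and on a transfinite construction of $\beth_\alpha$ inequivalent trees (items 2.9--2.14 there). All of this is replaced by one identity, (\ref{incl}) below. The picture of a set as a tree, and its description by infinitary formulas, are familiar from \cite{Ac,BaMo}. Iterated power sets are also a standard source of Hanf number examples \cite{Mo,Le}. To show that the example has no unbounded order we follow the plan of \cite[2.15]{GrSh259}: take a $\Delta$-system, count types, and exchange two tuples. The exchange is left to the reader there. We count types of disjoint pieces of the model, which reduces it to an easy composition argument in the style of \cite{FeVa}.

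The other theorem proved in \cite{GrSh259} concerns the Galvin--Hajnal rank. It is independent of the first, and we reprove it as Theorem \ref{GH}.

\medskip\noindent{\bf Notation:}
The letters $a,b,c,d$ and $x,y,z,w$ may denote finite tuples, and $ab$ is concatenation. The variables $u,v$ are single variables. $\|M\|$ is the cardinality of $M$. For a first-order theory $T$ and a set of types $\Gamma$, $EC(T,\Gamma)$ is the class of models of $T$ omitting all members of $\Gamma$. Equalities count as atomic formulas. The cumulative hierarchy is $V_\beta=\bigcup_{\xi<\beta}\mathcal P(V_\xi)$, so that $|V_{\omega+\alpha}|=\beth_\alpha$.

\section{Review and Proofs}

The proofs rely on four classical facts.

\begin{fact}\label{facts} Let $\nu$ be an infinite cardinal, and consider vocabularies of size $\le\nu$.
\begin{enumerate}
\item {\rm (Chang \cite{Ch})} For each sentence $\sigma\in L_{\nu^+,\omega}$ there are $T,\Gamma$ of size $\le\nu$, in a larger vocabulary, such that the models of $\sigma$ are exactly the reducts of the members of $EC(T,\Gamma)$.
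\item {\rm (L\"owenheim--Skolem)} Given finitely many formulas of $L_{\nu^+,\omega}$, every subset of size $\nu$ of a structure lies in a substructure of size $\nu$ in which these formulas keep their truth values.
\item {\rm (Erd\H os--Rado \cite{ErRa})} $(2^\nu)^+\to(\nu^+)^2_\nu$.
\item {\rm ($\Delta$-systems \cite[II 1.6]{Ku})} If $\nu^{\aleph_0}=\nu$ and $A_i$ $(i<\nu^+)$ are countable sets, then there are $R$ and a set of $\nu^+$ indices on which $A_i\cap A_j=R$ whenever $i\ne j$.
\end{enumerate}
\end{fact}

\begin{definition}\label{mu1}{\rm (\cite[2.5]{GrSh259})}
Let $T$ range over first-order theories that have a unary predicate $P$ and say that $<$ is a linear order. Then $\mu_1(\lambda,\kappa)$ is the least $\mu$ with the following property, for all $|T|\le\kappa$ and $|\Gamma|\le\lambda$. If $EC(T,\Gamma)$ has a member of size $\ge\mu$ in which $P$ is well ordered in type $<\lambda^+$, then it has arbitrarily large members in which $P$ is well ordered in type $<\kappa^+$.
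\end{definition}

The theory saying that $P$ is the whole universe shows that $\mu_1(\lambda,\kappa)>\lambda$. By Fact \ref{facts}(1), the defining property also applies to the models of any $L_{\kappa^+,\omega}$-sentence which implies that $<$ is a linear order.

\begin{definition}\label{bf}
\begin{enumerate}
\item For tuples of equal length, $(M,a)\equiv_\alpha(N,b)$ means that $a$ and $b$ satisfy the same atomic formulas and that, for each $\beta<\alpha$, every element $c\in M$ has a partner $d\in N$, and every element $d\in N$ has a partner $c\in M$, with $(M,ac)\equiv_\beta(N,bd)$. Inside one structure we write $a\equiv_\alpha b$.
\item A set $I\subseteq M^n$ is \underline{$\alpha$-asymmetric} if $ab\not\equiv_\alpha ba$ for all distinct $a,b\in I$.
\end{enumerate}
\end{definition}

The $\equiv_\alpha$ are equivalence relations. They become finer as $\alpha$ grows, and they are unaffected by permuting both tuples in the same way. The next lemma is standard.

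\begin{lemma}\label{karp} Suppose $|L|\le\kappa$.
\begin{enumerate}
\item Tuples related by $\equiv_\alpha$ satisfy the same $L_{\infty,\omega}$-formulas of quantifier rank $\le\alpha$.
\item $\equiv_\alpha$ has at most $\beth_{\alpha+1}(\kappa)$ classes.
\item For $\alpha<\kappa^+$, one formula $e^n_\alpha(x,y)\in L_{\kappa^+,\omega}$ defines $\equiv_\alpha$ on the $n$-tuples of every $L$-structure.
\end{enumerate}
\end{lemma}

\pf (1) is an induction on formulas, in which partners supply the witnesses. For (2), the class of $(M,a)$ is determined by the atomic type of $a$ and the set of pairs $(\beta,(M,ac)/{\equiv_\beta})$ with $\beta<\alpha$ and $c\in M$. By induction there are at most $\beth_\alpha(\kappa)$ possible pairs. For (3), let $e^n_0(x,y)$ be the conjunction of $\theta(x)\leftrightarrow\theta(y)$ over all atomic $\theta$, and let $e^n_\alpha(x,y)$ be
\[ e^n_0(x,y)\wedge\bigwedge_{\beta<\alpha}\bigl[\forall u\exists v\,e^{n+1}_\beta(xu,yv)\wedge\forall v\exists u\,e^{n+1}_\beta(xu,yv)\bigr]. \]
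\done{karp}

\begin{theorem}\label{main}{\rm (\cite[Theorem 2.8]{GrSh259})}
For all infinite $\kappa\le\lambda$,
\[ \beth_{\lambda^+}\le\mu^*(\lambda,\kappa)\le\mu_1(\lambda,\kappa). \]
\end{theorem}

\noindent{\em Proof of the upper bound.}
Put $\mu=\mu_1(\lambda,\kappa)$. Suppose that $\phi\in L_{\lambda^+,\omega}$ orders the $n$-tuples $a_i$ $(i<\mu)$ in $M\models\psi$, and let $\alpha<\lambda^+$ be the quantifier rank of $\phi$. By Lemma \ref{karp}(1), the $a_i$ form an $\alpha$-asymmetric set. We have no further use for $\phi$.

Since $\mu>\lambda$, we may apply L\"owenheim--Skolem to $\psi$ and $e^{2n}_\alpha$, and so assume that the universe of $M$ is $\mu$. Expand $M$ by new symbols for the usual order $<$, the constant $c=\alpha$, the predicate $P=\{p:p<\alpha\}$, the map $g(i)=a_i$ (that is, $n$ unary functions), and the relations
\[ S_m(p,x,y)\iff p\le\alpha\text{ and }x\equiv_p y\qquad(m<\omega,\ x,y\in M^m). \]
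Here and below, $\equiv_p$ refers to the vocabulary $L$. The expansion satisfies the $L_{\kappa^+,\omega}$-sentence $\sigma$ which says:
\begin{enumerate}
\item[(a)] $\psi$ holds, $<$ is a linear order, and $P=\{p:p<c\}$;
\item[(b)] for all $m$, all $p\le c$ and all $x,y$, the relation $S_m(p,x,y)$ is equivalent to
\[ e^m_0(x,y)\wedge(\forall q<p)\bigl[\forall u\exists v\,S_{m+1}(q,xu,yv)\wedge\forall v\exists u\,S_{m+1}(q,xu,yv)\bigr]; \]
\item[(c)] if $u\ne v$, then $\neg S_{2n}(c,g(u)g(v),g(v)g(u))$.
\end{enumerate}
By the choice of $\mu$, the sentence $\sigma$ has arbitrarily large models $N$ in which $P$ is well ordered in some type $\beta<\kappa^+$. There are only $\kappa^+$ possible values, so one $\beta$ occurs for arbitrarily large $N$. In such an $N$, identify $\{p:p\le c\}$ with $\beta+1$. Clause (b) is the recursion of Definition \ref{bf}, so $S_m(p,\cdot,\cdot)$ is $\equiv_p$ by induction on $p\le\beta$. By (c), $g$ is then one-to-one and its range is $\beta$-asymmetric. Thus models of $\psi$ contain arbitrarily large $\beta$-asymmetric sets of $n$-tuples.

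Let $\chi\ge\beth_{\beta+1}(\kappa)$. List $(2^\chi)^+$ distinct members $b_i$ of such a set, and colour each pair $i<j$ by the $\equiv_\beta$-class of $b_ib_j$. By Erd\H os--Rado we may pass to a homogeneous subsequence $\langle b_i:i<\chi\rangle$. Then
\[ b_ib_j\equiv_\beta b_0b_1\iff i<j. \]
Indeed, for $i<j$ this is homogeneity. For $i>j$ we have $b_ib_j\not\equiv_\beta b_jb_i\equiv_\beta b_0b_1$. For $i=j$ we use $b_0\ne b_1$. Hence the $L_{\kappa^+,\omega}$-formula
\[ \phi'(xzw;\,yz'w'):=e^{2n}_\beta(xy,zw) \]
orders the tuples $b_ib_0b_1$ $(i<\chi)$. As $\phi'$ does not depend on $\chi$, the sentence $\psi$ has the $(\phi',\infty)$-order property.

\medskip\noindent{\em Proof of the lower bound.}
Take one binary relation $E$. Read $uEv$ as ``$u$ is a child of $v$'', or ``$v$ is a parent of $u$''. Let $\psi_0$ say that every element has at most one parent.

\begin{claim}\label{long}
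For each $\alpha<\lambda^+$ there is $\phi\in L_{\lambda^+,\omega}$ such that $\psi_0$ has the $(\phi,\beth_\alpha)$-order property.
\end{claim}

\pf Let $\gamma=\omega+\alpha$. Let $M$ consist of the sequences $x=\langle s_0,\dots,s_k\rangle$ with $k<\omega$ and $V_\gamma\supseteq s_0\ni s_1\ni\dots\ni s_k$, and write $\hat x=s_k$. The children of $x$ are its extensions by one term. So $M\models\psi_0$ and $\hat x=\{\hat u:uEx\}$. For $\beta\le\gamma$ define $\theta_\beta\in L_{\lambda^+,\omega}$ by
\[ \theta_\beta(x,y):=(\forall uEx)(\exists vEy)\bigvee_{\xi<\beta}\bigl[\theta_\xi(u,v)\wedge\theta_\xi(v,u)\bigr], \]
where an empty disjunction is false. Then
\begin{equation}\label{incl}
M\models\theta_\beta[x,y]\iff\hat x\subseteq\hat y\cap V_\beta.
\end{equation}
Indeed, by induction the bracket says $\hat u=\hat v\subseteq V_\xi$, so the disjunction says $\hat u=\hat v\in V_\beta$.

Choose distinct $t_i\in V_\gamma$ for $i<\beth_\alpha$, and let $a_i\in M$ be the one-term sequence $\langle\{t_k:k<i\}\rangle$. By (\ref{incl}), $\theta_\gamma[a_j,a_i]$ holds exactly when $j\le i$. So $\phi(x;y):=\neg\theta_\gamma(y,x)$ orders the $a_i$.
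\done{long}

\begin{claim}\label{short}
For every ordinal $\alpha$, an $\alpha$-asymmetric set in a model of $\psi_0$ has size at most $\nu:=\beth_{\alpha+1}$.
\end{claim}

\pf Let $a_i$ $(i<\nu^+)$ be distinct $n$-tuples in $M\models\psi_0$. The {\em ancestors} of an element are the element itself, its parent, the parent of its parent, and so on. Let $A_i$ be the countable set of ancestors of entries of $a_i$. By Fact \ref{facts}(4) we may assume that $A_i\cap A_j=R$ for all $i\ne j$. Let $U_i$ be the set of elements having an ancestor in $A_i\setminus R$. Then:
\begin{itemize}
\item $U_i\cap R=\emptyset$, because $R$ is closed under parents.
\item $U_i\cap U_j=\emptyset$ for $i\ne j$. A common element would have ancestors in $A_i\setminus R$ and in $A_j\setminus R$. One of these is an ancestor of the other, so it lies in $A_i\cap A_j=R$, which is absurd.
\item Every $E$-neighbour of an element $u\in U_i$ lies in $U_i\cup R$. The children of $u$ are in $U_i$. So is its parent, unless $u\in A_i$, in which case the parent is in $A_i\subseteq U_i\cup R$.
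\end{itemize}
Let $N_i$ be the substructure on $U_i\cup R$, with constants naming the elements of $R$. This vocabulary is countable, so Lemma \ref{karp}(2) gives $i\ne j$ with $(N_i,a_i)\equiv_\alpha(N_j,a_j)$.

We exchange $U_i$ and $U_j$. Precisely, for every tuple $d$ outside $U_i\cup U_j$,
\begin{equation}\label{swap}
\left.\begin{array}{l}(N_i,b)\equiv_\beta(N_j,b')\\ (N_j,c)\equiv_\beta(N_i,c')\end{array}\right\}
\ \Longrightarrow\ (M,bcd)\equiv_\beta(M,b'c'd).
\end{equation}
We argue by induction on $\beta$. As $R$ is named, the map $bcd\mapsto b'c'd$ sends entries in $U_i$ to $U_j$, sends entries in $U_j$ to $U_i$, and fixes the rest. By hypothesis it preserves $=$, $E$ and their negations within $U_i\cup R$ and within $U_j\cup R$. By the three properties above it is therefore a partial isomorphism. A new element in $U_i$ on the left, or in $U_j$ on the right, gets its partner from the first hypothesis. One in $U_j$ on the left, or in $U_i$ on the right, gets it from the second. Any other element is its own partner and is added to $d$. In each case the induction hypothesis applies at the smaller ordinal. This proves (\ref{swap}).

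Taking $b=c'=a_i$, $b'=c=a_j$ and $d$ empty, we get $a_ia_j\equiv_\alpha a_ja_i$.
\done{short}

By Claim \ref{short} and Lemma \ref{karp}(1), $\psi_0$ does not have the $(\phi',\infty)$-order property for any $\phi'\in L_{\infty,\omega}$. So Claim \ref{long} gives $\mu^*_{\psi_0}(\lambda,\kappa)>\beth_\alpha$ for all $\alpha<\lambda^+$, and hence $\mu^*(\lambda,\kappa)\ge\beth_{\lambda^+}$.
\done{main}

We turn to the Galvin--Hajnal rank \cite{GaHa}. Let $J$ be a proper $\aleph_1$-complete ideal on $\kappa$. For ordinal-valued functions on $\kappa$, write $g<_Jf$ if $\{\zeta:g(\zeta)\ge f(\zeta)\}\in J$, and let $\|f\|_J=\sup\{\|g\|_J+1:g<_Jf\}$. The rank of the constant function $\gamma$ is written $\|\gamma\|_J$.

\begin{definition}\label{delta2}
With $T$ as in Definition \ref{mu1}, $\delta_2(\gamma,\kappa)$ is the least $\delta$ with the following property, for all $|T|,|\Gamma|\le\kappa$. Suppose that for each $\delta'<\delta$ there is a member of $EC(T,\Gamma)$ in which $P$ and its complement are well ordered, in types $\le\gamma$ and $\ge\delta'$ respectively. Then there is a member in which $P$ is well ordered in type $<\kappa^+$ and its complement is not well ordered.
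\end{definition}

Remark \ref{conv} compares our conventions with those of \cite{GrSh259}. As in that paper, the idea is to turn a descending sequence of ranks into a descending sequence of functions. Putting the rank function itself in the model removes the need for a tree of functions and for a model of set theory.

\begin{theorem}\label{GH}{\rm (\cite[Theorem 2.27]{GrSh259})}
Let $\mathcal B$ be a structure with universe $\kappa$ and at most $\kappa$ symbols. Let $\tau$ be an $L_{\kappa^+,\omega}$-sentence with one more unary predicate, and put $\mathcal A=\{A\subseteq\kappa:(\mathcal B,A)\models\tau\}$. Suppose that the subsets of members of $\mathcal A$ form a proper $\aleph_1$-complete ideal $J$. Then $\|\gamma\|_J<\delta_2(\gamma,\kappa)$ for every ordinal $\gamma>\kappa$.
\end{theorem}

This covers $\aleph_1$-complete ideals with at most $\kappa$ generators, where $\tau$ lists their finite unions. It also covers the nonstationary ideal on a regular uncountable $\kappa$, where $\tau$ says that the complement of $A$ is a club.

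\medskip
\pf Let $\rho=\|\gamma\|_J$. Form a structure with sorts $\mathcal B$, $\mathcal A$, $P=(\gamma,<)$, $Q=(\rho,<)$ and $F={}^\kappa\gamma$. Equip it with names for the elements of $\kappa$, membership between $\kappa$ and $\mathcal A$, evaluation $F\times\kappa\to P$, and the map $r:F\to Q$ given by $r(f)=\|f\|_J$. It satisfies the $L_{\kappa^+,\omega}$-sentence $\sigma$ which says:
\begin{enumerate}
\item[(a)] the first sort consists of the named elements and satisfies the diagram of $\mathcal B$, each $A\in\mathcal A$ satisfies $\tau$, and $P,Q$ are linearly ordered;
\item[(b)] for each $q\in Q$ there is $f\in F$ with $r(f)\ge q$;
\item[(c)] if $q\in Q$ and $q<r(f)$, there are $g\in F$ and $A\in\mathcal A$ such that $r(g)\ge q$ and $g(\zeta)<f(\zeta)$ for all $\zeta\notin A$.
\end{enumerate}
Clauses (b) and (c) follow from the definition of rank, since setting a function to $0$ on a set in $J$ does not change its rank.

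In any model of $\sigma$, suppose $q_0>q_1>\cdots$ in $Q$. By (b) and (c), choose $f_n$ and $A_n$ such that $r(f_n)\ge q_n$ and $f_{n+1}<f_n$ pointwise outside $A_n$. By (a), each $A_n$ determines a set in $J$, so some $\zeta<\kappa$ lies in no $A_n$. Then $f_0(\zeta)>f_1(\zeta)>\cdots$ in $P$. Thus $Q$ is well ordered whenever $P$ is.

It remains to match the format of Definition \ref{delta2}. By L\"owenheim--Skolem, shrink the original structure to size $|\gamma+\rho|$, keeping $\mathcal B$, $P$ and $Q$. Take the ordered sum $P+Q$ as the universe, and copy the other sorts onto subsets of it. Add to $\sigma$ that $<$ is linear and that $Q$ is the complement of $P$. Fact \ref{facts}(1) now gives a pair $T,\Gamma$ for which the property in Definition \ref{delta2} fails at every $\delta\le\rho$.
\done{GH}

\section{Concluding Remarks}

\begin{remark}{\rm The proof of Theorem \ref{main} gives a little more than its statement.
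\begin{enumerate}
\item The upper bound applies to every $\phi\in L_{\infty,\omega}$ of quantifier rank $<\lambda^+$, however large its conjunctions are.
\item By Claim \ref{short}, no such formula orders a sequence of length $\beth_{\lambda^+}$ in a model of $\psi_0$. So one universal first-order sentence satisfies $\mu^*_{\psi_0}(\lambda,\kappa)=\beth_{\lambda^+}$ for all $\kappa\le\lambda$.
\end{enumerate}
The identities $\mu_i=\beth_{\delta_i}$, stated without proof in \cite[2.6, 2.25]{GrSh259}, are neither used nor proved here.}
\end{remark}

\begin{remark}\label{conv}{\rm Theorem \ref{GH} is stated in the form that the proof in \cite{GrSh259} establishes. This differs from the printed wording in two places.
\begin{enumerate}
\item We say explicitly that every set satisfying $\tau$ belongs to $J$. The proof there uses this.
\item Definition 2.23 there asks that $P$ have type $<\gamma$, whereas the model in the proof has type $\gamma$. We have written $\le\gamma$, and this is necessary. Take $\kappa=\aleph_1$, $\gamma=\beth_{\omega_1}$ and $J$ the nonstationary ideal. With the strict inequality, the estimates of \cite[Fact 2.21]{GrSh259} would give $\delta_2(\gamma,\kappa)\le\gamma+1$. But the function $\zeta\mapsto\beth_\zeta$ has rank at least $\gamma$, so $\|\gamma\|_J\ge\gamma+1$.
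\end{enumerate}}
\end{remark}

\end{document}
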